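\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\O}{\mathcal O}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\TrunExp}{\mathsf{TrunExp}}
\newcommand{\Split}{\mathsf{Split}}

\title{Simpler Directed Low-Diameter Decompositions\\ from Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the directed low-diameter decomposition theorem of Haeupler, Hlad\'ik, Wang and Zhang.

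The theorem provides a random ordered partition of a directed graph into clusters of diameter $D$, computable in near-linear time. Any edge set of total length $d \le \epsilon D/\log\log n$ stays uncut with probability at least $\exp(-\frac dD\cdot\O(\log n\log\log n))$, even after conditioning on distant edges.

Our proof rests on a quicksort-like routine that never estimates the size of a ball and has no special cases. One moment bound controls both its cutting probabilities and its running time. The same routine also gives the companion theorem on separated decompositions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper shows that the strong guarantees for directed low-diameter decompositions (LDDs) due to Haeupler, Hlad\'ik, Wang and Zhang~\cite{HHWZ25} can be obtained by splitting the graph around uniformly random pivots.

An LDD breaks a graph into random clusters of small diameter while keeping each short edge intact with good probability. In undirected graphs, LDDs go back to work on distributed computing~\cite{Awe85,AP90,LS93} and underlie tree embeddings~\cite{Bar96}. Their directed version became prominent through the near-linear time algorithm for shortest paths with negative lengths~\cite{BNW22}. It has since been studied both in general graphs~\cite{BFHL25,Li25,LMR26,HHWZ25} and in structured ones~\cite{AF26}.

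We recall the basic guarantee in \cref{sec:basic}, and the stronger guarantees with their known proofs in \cref{sec:stronger}. \Cref{sec:overview} states the results and explains the ideas and their sources. After the preliminaries in \cref{sec:prelims}, we prove the main theorem in \cref{sec:main} and the separation theorem in \cref{sec:sep}.

\subsection{Per-Edge Guarantees -- Undirected and Directed}
\label{sec:basic}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive integer edge lengths $d_e$. An \emph{ordered clustering} is a sequence $(C_1,\ldots,C_k)$ of disjoint vertex sets. It covers $V$ unless we call it \emph{partial}. It has \emph{diameter $D$} if $\dist_G(u,v)\le D$ whenever $u$ and $v$ share a cluster. It \emph{cuts} an edge $(u,v)$ if $u$ lies in a later cluster than $v$. A set $\Gamma$ of edges is cut if at least one of its edges is, and its length is $d_\Gamma=\sum_{e\in\Gamma}d_e$.

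\begin{theorem}[Basic Directed LDDs~\cite{BFHL25}]
\label{thm:basic}
Every directed graph has, for every $D$, a random ordered clustering of diameter $D$ in which each edge $e$ is cut with probability at most $\frac{d_e}{D}\cdot\O(\log n\log\log n)$.
\end{theorem}

In undirected graphs the optimal loss factor is $\Theta(\log n)$~\cite{Bar96}. The extra $\log\log n$ comes from a recursion due to Seymour~\cite{Sey95}, and we do not remove it. The simplest near-linear time algorithms we know for \cref{thm:basic} are those of Li~\cite{Li25} and of Li, Mowry and Rao~\cite{LMR26}. Both begin each recursive call by estimating ball sizes, and then use a case analysis to eliminate \emph{heavy} vertices, whose balls contain most of the graph.

\subsection{Stronger Guarantees and Their Known Proofs}
\label{sec:stronger}

\Cref{thm:basic} says nothing about edges longer than $D/\log n$. It was strengthened in \cite{HHWZ25} in two directions.

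\paragraph{Exponential Bounds and Independence.}
The main theorem of \cite{HHWZ25} gives an exponential lower bound on the probability that a whole edge set survives. Its proof modifies the algorithm of \cite{BFHL25}, which repeatedly calls Cohen's size estimator~\cite{Coh97}. It takes from \cite{BFHL25} the diameter bound, the running time, the number and sizes of the balls, and the probability bound for very short edge sets. It then adds a four-parameter induction and an exchange argument that locates the worst position of the edge set.

\paragraph{Separation.}
The second theorem of \cite{HHWZ25} discards some vertices so that later clusters are far from earlier ones. It is proved for a different algorithm, adapted from \cite{Li25}, by a separate convexity argument.

\section{Results and Technical Overview}
\label{sec:overview}

\subsection{Our Results}

We reprove both theorems of \cite{HHWZ25} in full, without using any earlier result on LDDs.

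\begin{theorem}[General Directed LDDs]
\label{thm:general}
Given a directed graph and a parameter $D$, one can sample in near-linear time an ordered clustering of diameter $D$ with the following properties.
\begin{enumerate}[noitemsep]
\item If $\Gamma$ is an edge, a path or any set of edges with $d_\Gamma\le D/(64\log\log n)$, then
\begin{equation}
\label{eq:main}
\Pr(\Gamma\text{ is not cut})\ge\exp\left(-\frac{d_\Gamma}{D}\cdot\O(\log n\log\log n)\right).
\end{equation}
\item The bound still holds conditioned on the cut status of any edges at distance more than $2D$ from $\Gamma$ in the underlying undirected graph.
\end{enumerate}
\end{theorem}

\begin{theorem}[Directed LDDs with Separation]
\label{thm:separated}
Given a directed graph and parameters $D$ and $d$, one can sample in near-linear time a partial ordered clustering of diameter $D$ with the following properties.
\begin{enumerate}[noitemsep]
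\item Each vertex belongs to a cluster with probability at least $\exp(-\frac dD\cdot\O(\log n\log\log n))$.
\item If $u$ lies in a later cluster than $v$, then $\dist_G(u,v)>d$.
\end{enumerate}
\end{theorem}

The formal versions, \cref{thm:main,thm:sep}, imply Theorems~4.1 and~5.1 of \cite{HHWZ25}. Both of our algorithms take $\O((m+n\log\log n)\log^2n)$ time with high probability. For the first theorem, the bound in \cite{HHWZ25} is $\O(m\log^5n\log\log n)$. If independence is not needed, our time drops to $\O((m+n\log\log n)\log n)$. This is a factor $\log\log n$ below the expected time of \cite{LMR26} for \cref{thm:basic}.

\subsection{Our Techniques}

\paragraph{Random Pivots.}
We pick a random remaining vertex and remove its out-ball and in-ball of one common radius. Their intersection is a finished cluster, and we recurse on the rest of each ball. This is a distance-bounded form of the divide-and-conquer algorithm for strongly connected components of \cite{FHP00}; see also \cite{Fin18}.

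The radii come from $\O(\log\log n)$ decreasing windows, and late pivots have small balls. Indeed, a vertex with a large out-ball has probably been removed by the in-ball of an earlier pivot. The windows follow \cite{Sey95,BFHL25,Li25}, and we take the last observation from \cite{Li25}.

For the first few pivots this argument says nothing, which is why \cite{Li25,LMR26} must eliminate heavy vertices. The common radius makes that step unnecessary. If $u$ is in the out-ball of $v$ but not in its in-ball, then $\dist(v,u)<\dist(u,v)$. This relation is asymmetric, so few pivots $v$ satisfy it for nearly all $u$. Counting of this kind is familiar from the analysis of random pivots for reachability~\cite{Fin18}.

\paragraph{Exponential Bounds from Expectations.}
As in \cite{Bar96,HHWZ25}, our radii are truncated exponentials. We compare the algorithm with a run in which the radii skip all values that would harm $\Gamma$. By Jensen's inequality, it then suffices to bound the \emph{expected} log-likelihood ratio of the two runs. This is the standard change of measure from large deviations~\cite{DZ98}. Our bound on the ratio is a sum over the endpoints of $\Gamma$, so we never need to know how a ball divides $\Gamma$.

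\paragraph{Independence.}
In \cite{HHWZ25}, independence is deduced from the radii being bounded and freshly sampled. We do not rely on this, because a radius drawn near $\Gamma$ may influence which balls are later drawn far away. Instead, we cover the graph by overlapping out-balls and decompose each one with its own randomness. As in sparse covers~\cite{AP90}, only an inner part of each ball is deleted. Once the inner radii are fixed, distant edges depend on disjoint sets of independent variables.

\paragraph{Separation.}
We use the rule of \cite{HHWZ25}, which discards the vertices on both sides of each ball's boundary. The lemma that protects the endpoints of $\Gamma$ also bounds the probability that a vertex is kept.

\section{Preliminaries}
\label{sec:prelims}

We assume $n\ge4$ and write $\log$ for the binary logarithm. For $R\subseteq V$, let $\dist_R$ denote distance in the induced subgraph $G[R]$, and let
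\[
B^+_R(v,r)=\{u\in R:\dist_R(v,u)\le r\},\qquad B^-_R(v,r)=\{u\in R:\dist_R(u,v)\le r\}.
\]
We write $\vol(R)$ for the total degree of $R$ in $G$, and $\circ$ for concatenation. \emph{With high probability} means with probability $1-n^{-c}$ for any desired constant $c$.

Sampling an exponential variable counts as one operation. As in \cite{HHWZ25}, running times are stated for $D=\mathrm{poly}(n)$. Thorup's integer priority queue~\cite{Tho04} supports insertion and decrease-key in constant time and deletion in $\O(\log\log n)$ time. With it, Dijkstra's algorithm finds a ball $B$ in time $\O(\tau(B))$, where
\[
\tau(B)=\vol(B)+|B|\log\log n.
\]
For arbitrary $D$, a Fibonacci heap gives the same bounds with $|B|\log n$ as the second term.

Let $\TrunExp(\lambda,a,w)$ be the distribution of $a+\xi$, where $\xi\sim\Exp(\lambda)$ is conditioned on $\xi<w$. For a finite union of intervals $F$, let $|F|$ be its measure. The next lemma bounds the cost of avoiding forbidden radii. Up to a truncation term, we pay only for forbidden values \emph{below} the chosen radius.

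\begin{lemma}[Avoidance]
\label{lem:avoid}
Suppose that a process draws, among other random choices, a bounded number of radii $r_j\sim\TrunExp(\lambda_j,a_j,w)$. The history before the $j$-th draw determines $\lambda_j$, $a_j$ and a finite union of intervals $F_j$ with $|F_j|\le w/2$. Then there is a modified process, which draws each $r_j$ from $[a_j,a_j+w)\setminus F_j$ and makes all other choices by the original rules, such that
\[
\Pr(r_j\notin F_j\text{ for all }j)\ge\exp\left(-\E'\left[\sum_j\lambda_j\left(\bigl|F_j\cap(-\infty,r_j]\bigr|+\frac{|F_j|}{e^{\lambda_jw/2}-1}\right)\right]\right).
\]
Here $\Pr$ refers to the original process and $\E'$ to the modified one.
\end{lemma}

\begin{proof}
Consider one draw. Drop the index and translate so that $a=0$. Let $b(r)=|F\cap[0,r]|$. The original density $f$ and the modified density $\tilde f$ are
\[
f(r)=\frac{\lambda e^{-\lambda r}}{1-e^{-\lambda w}}\quad\text{on }[0,w),\qquad
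\tilde f(r)=\frac{\lambda e^{-\lambda(r-b(r))}}{1-e^{-\lambda(w-b(w))}}\quad\text{on }[0,w)\setminus F.
\]
The function $\tilde f$ integrates to $1$, because $r\mapsto r-b(r)$ slides the intervals of $[0,w)\setminus F$ together into the interval from $0$ to $w-b(w)$. Since $b(w)\le|F|\le w/2$,
\[
\ln\frac{\tilde f(r)}{f(r)}=\lambda b(r)+\int_{w-b(w)}^{w}\frac{\lambda}{e^{\lambda s}-1}\,\mathrm ds\le\lambda b(r)+\frac{\lambda|F|}{e^{\lambda w/2}-1}.
\]
The runs of the modified process are exactly the original runs that avoid every $F_j$. Hence, by Jensen's inequality,
\[
\Pr(r_j\notin F_j\text{ for all }j)=\E'\left[\prod_j\frac{f_j(r_j)}{\tilde f_j(r_j)}\right]\ge\exp\left(-\E'\left[\sum_j\ln\frac{\tilde f_j(r_j)}{f_j(r_j)}\right]\right).\qedhere
\]
\end{proof}

\section{Strong Bounds for the Random-Pivot Algorithm}
\label{sec:main}

This section proves \cref{thm:general} in the following precise form.

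\begin{theorem}
\label{thm:main}
Given $G$ and $D$, \cref{alg:cover} returns an ordered clustering with the following properties.
\begin{description}[labelindent=.5cm]
\item[Subset cutting probability:] Every $\Gamma\subseteq E$ with $d_\Gamma\le D/(64\log\log n)$ satisfies \eqref{eq:main}. This includes single edges and paths.
\item[Independence property:] Let $\Gamma'\subseteq E$, and suppose that no ball $B^+_V(v,D)$ contains both an endpoint of an edge of $\Gamma$ and an endpoint of an edge of $\Gamma'$. Then \eqref{eq:main} holds conditioned on any event of positive probability that is determined by which edges of $\Gamma'$ are cut.
\item[Diameter property:] The clustering has diameter $D$, and every cluster induces a strongly connected subgraph.
\item[Running time:] With high probability, the time is $\O((m+n\log\log n)\log^2n)$.
\end{description}
\end{theorem}

Edge sets at undirected distance more than $2D$ satisfy the hypothesis of the independence property, so \cref{thm:general} follows.

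\subsection{Overview of the Algorithm}

For $t\ge1$, let $\ell(t)$ be the least integer $i\ge1$ with $t<2^{2^i}$. All recursive calls use the same parameters
\[
L=\ell(n),\qquad w=\frac{D}{2L},\qquad a_t=(L-\ell(t))\,w,\qquad\lambda_t=\frac{4\ln(t+1)}{w}\qquad(1\le t\le n).
\]
We have $L\le2\log\log n$, so $w\ge D/(4\log\log n)$. Step $t$ of a call draws its radius from the \emph{window} $[a_t,a_t+w)\subseteq[0,D/2)$. If $t\ge4$ and $s\le\sqrt t$, then $\ell(s)<\ell(t)$. Therefore
\begin{equation}
\label{eq:windows}
a_t+w\le a_s\qquad\text{whenever }t\ge4\text{ and }s\le\sqrt t.
\end{equation}

\begin{algorithm}[ht]
\caption{$\Split(U)$, which returns an ordered clustering of $U$.}
\label{alg:split}
\begin{enumerate}[label=\arabic*.]
\item Let $R_1=U$. For $t=1,2,\ldots$, while $R_t\ne\emptyset$, perform \emph{step $t$}:
\begin{enumerate}[label*=\arabic*.]
\item Pick a uniformly random \emph{pivot} $v_t\in R_t$, and draw $r_t\sim\TrunExp(\lambda_t,a_t,w)$.
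\item Compute $B_t^+=B^+_{R_t}(v_t,r_t)$ and $B_t^-=B^-_{R_t}(v_t,r_t)$.
\item Divide $R_t$ into four \emph{parts}:
\[
U_t^-=B_t^-\setminus B_t^+,\quad C_t=B_t^-\cap B_t^+,\quad R_{t+1}=R_t\setminus(B_t^-\cup B_t^+),\quad U_t^+=B_t^+\setminus B_t^-.
\]
\end{enumerate}
\item Let $T$ be the number of steps. Return the following sequence, which is empty if $T=0$:
\[
\Split(U_1^-)\circ(C_1)\circ\cdots\circ\Split(U_T^-)\circ(C_T)\circ\Split(U_T^+)\circ\cdots\circ\Split(U_1^+).
\]
\end{enumerate}
\end{algorithm}

The main routine is \cref{alg:split}. It terminates, with $T\le|U|$, because $v_t\in C_t$. Its output has diameter $D$, because any vertex of $C_t$ reaches any other through $v_t$ within distance $2r_t<D$. The four parts of a step appear in the output in the order $U_t^-,C_t,R_{t+1},U_t^+$. Thus, if a step puts $x$ in a later part than $y$, then
\begin{equation}
\label{eq:order}
(x\in B_t^+\text{ and }y\notin B_t^+)\qquad\text{or}\qquad(y\in B_t^-\text{ and }x\notin B_t^-).
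\end{equation}

The call $\Split(V)$ already satisfies \eqref{eq:main}. The outer loop in \cref{alg:cover} is needed only for independence. It uses the rate $\mu=(c_0\ln n)/D$ for a sufficiently large constant $c_0\ge4$.

\begin{algorithm}[ht]
\caption{The decomposition with independence.}
\label{alg:cover}
\begin{enumerate}[label=\arabic*.]
\item Let $W_1=V$. For $j=1,2,\ldots$, while $W_j\ne\emptyset$, perform \emph{round $j$}:
\begin{enumerate}[label*=\arabic*.]
\item Let $z_j$ be the first vertex of $W_j$ in a fixed order of $V$.
\item Draw $\rho_j\sim\min(\Exp(\mu),D/2)$, and then $r_j\sim\TrunExp(2\mu,\rho_j,D/2)$.
\item Let $S_j=B^+_{W_j}(z_j,r_j)$ and $W_{j+1}=W_j\setminus B^+_{W_j}(z_j,\rho_j)$.
\item Run $\Split(S_j)$. Let $\sigma_j$ be its output restricted to $V_j=S_j\setminus\bigcup_{i<j}S_i$.
\end{enumerate}
\item Form $\sigma_J\circ\cdots\circ\sigma_1$, where $J\le n$ is the number of rounds.
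\item Replace each cluster by its strongly connected components in topological order, and return the result.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of the Algorithm}

To apply \cref{lem:avoid}, we must understand $\Split$ when its radii have been altered.

\begin{definition}
In a \emph{steered run} of $\Split(U)$, each pivot is uniform in $R_t$ given the history, but each radius is chosen from its window by an arbitrary randomized rule that sees the history. The actual algorithm is a special case.

Every call whose input contains a vertex $u$ removes $u$ in exactly one step $t$, the one with $u\in B_t^+\cup B_t^-$. The \emph{load} $\Lambda(u)$ is the sum of $\ln(t+1)$ over these calls.
\end{definition}

\paragraph{Bounding the load.}
A vertex that is removed late gains much load, but it is likely to enter a small recursive call. We set $R_t=U_t^\pm=\emptyset$ for $t>T$.

\begin{lemma}
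\label{lem:parts}
In a steered run of $\Split(U)$ with $|U|=N$, for every $t\ge1$, every $\alpha\in(0,1)$ and either sign,
\[
\Pr\bigl(|U_t^\pm|>\alpha N\bigr)\le\frac2\alpha\,(1-\alpha)^{\lfloor\sqrt t\rfloor}.
\]
\end{lemma}

\begin{proof}
By symmetry, we consider only $U_t^+$.

Suppose that $t\le3$, and condition on $R=R_t\neq\emptyset$. Say that $v$ \emph{beats} $u$ if $\dist_R(v,u)<\dist_R(u,v)$. The pivot beats every vertex of $U_t^+$. So it suffices to bound the probability that it lies in the set $Z$ of vertices that beat more than $\alpha|R|$ others. No two vertices beat each other. Hence, if $Z\ne\emptyset$, some member of $Z$ beats at most half of $Z$, which gives $\alpha|R|<|R|-|Z|/2$. Thus $|Z|/|R|\le2(1-\alpha)$, as required.

Now suppose that $t\ge4$. Call $v$ \emph{large at step $s$} if $v\in R_s$ and $|B^+_{R_s}(v,a_t+w)|>\alpha N$. Since $R_s$ only shrinks, a vertex that is large at some step was large at all earlier steps. If $v$ is large at a step $s\le\sqrt t$, then $v_s$ falls into this ball with probability at least $\alpha$. In that case $\dist_{R_s}(v,v_s)\le a_t+w\le r_s$ by \eqref{eq:windows}, so $v$ lies in $B_s^-$ and is removed. The expected number of large vertices at step $t$ is therefore at most $N(1-\alpha)^{\lfloor\sqrt t\rfloor}$. Whenever there is one, we have $|R_t|>\alpha N$. So $v_t$ is large at step $t$ with probability at most $(1-\alpha)^{\lfloor\sqrt t\rfloor}/\alpha$. If it is not, then $|U_t^+|\le\alpha N$.
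\end{proof}

\begin{lemma}
\label{lem:load}
Let $p=110$. In a steered run of $\Split(U)$, every $u\in U$ satisfies $\E[e^{\Lambda(u)}]\le4|U|^p$. In particular, $\Lambda(u)=\O(\log n)$ both in expectation and with high probability.
\end{lemma}

\begin{proof}
Let $N=|U|$. There are $2k+1$ values of $t$ with $\lfloor\sqrt t\rfloor=k$, and each has $t+1\le(k+1)^2$. Since $(2k+1)(k+1)^2\le12\binom{k+2}3$ for $k\ge1$,
\[
\sum_{t\ge1}(t+1)(1-\alpha)^{\lfloor\sqrt t\rfloor}\le12\sum_{k\ge1}\binom{k+2}3(1-\alpha)^k=\frac{12(1-\alpha)}{\alpha^4}.
\]
Integrating the tail bound of \cref{lem:parts} for both signs gives
\begin{equation}
\label{eq:moment}
\E\left[\sum_{t,\pm}(t+1)\left(\frac{|U_t^\pm|}{N}\right)^p\right]\le\int_0^1p\alpha^{p-1}\cdot\frac4\alpha\cdot\frac{12(1-\alpha)}{\alpha^4}\,\mathrm d\alpha=\frac{48p}{(p-5)(p-4)}\le\frac12.
\end{equation}
We now use induction on $N$. Condition on the steps of the top call. If $u\in C_t$, then $e^{\Lambda(u)}=t+1\le2N$. If $u\in U_t^\pm$, then the call on this smaller set is again a steered run, so the conditional expectation of $e^{\Lambda(u)}$ is at most $(t+1)\cdot4|U_t^\pm|^p$. By \eqref{eq:moment},
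\[
\E[e^{\Lambda(u)}]\le2N+4\,\E\left[\sum_{t,\pm}(t+1)|U_t^\pm|^p\right]\le2N+2N^p\le4N^p.
\]
The last claim follows from Jensen's and Markov's inequalities.
\end{proof}

\begin{lemma}
\label{lem:time}
With high probability, each vertex is in the input of $\O(\log n)$ calls of $\Split(U)$'s recursion, and $\Split(U)$ takes $\O(\tau(U)\log n)$ time.
\end{lemma}

\begin{proof}
Each call containing $u$ adds at least $\ln2$ to $\Lambda(u)$, so \cref{lem:load} gives the first claim. A step takes $\O(\tau(B_t^+\cup B_t^-))$ time and then removes these vertices. Hence a call on $U'$ takes $\O(\tau(U'))$ time apart from its recursive calls.
\end{proof}

\paragraph{Cutting probability.}
Give each vertex a \emph{margin} $h(u)\ge0$, and write $h(R)=\sum_{u\in R}h(u)$. Step $t$ of a call \emph{grazes} a vertex $u\in R_t$ if
\[
|\dist_{R_t}(v_t,u)-r_t|\le h(u)\qquad\text{or}\qquad|\dist_{R_t}(u,v_t)-r_t|\le h(u).
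\]

\begin{lemma}
\label{lem:graze}
If $h(U)\le w/8$, then with probability at least $\exp(-\frac{h(U)}{w}\cdot\O(\log n))$, no step of $\Split(U)$ or of its recursive calls grazes any vertex.
\end{lemma}

\begin{proof}
Once the pivot of a step is chosen, let $F$ be the set of radii that would graze some vertex. Each $u\in R_t$ contributes at most two intervals of length $2h(u)$, centered at its distances from and to the pivot. So $|F|\le4h(R_t)\le w/2$, and \cref{lem:avoid} applies.

The modified process is a steered run in which $r_t\notin F$. Any of these intervals that meets $(-\infty,r_t]$ thus lies entirely below $r_t$, so its vertex belongs to $B_t^+\cup B_t^-$. Also, $e^{\lambda_tw/2}-1=(t+1)^2-1\ge t^2$. The term of this step in \cref{lem:avoid} is therefore at most
\[
\frac{16}{w}\left(\ln(t+1)\cdot h(B_t^+\cup B_t^-)+\frac{\ln(t+1)}{t^2}\cdot h(R_t)\right).
\]
Sum over all steps of all calls. The first terms in the parentheses add up to $\sum_uh(u)\Lambda(u)$. In the second terms, each call containing $u$ counts $h(u)$ with total coefficient at most $\sum_t\ln(t+1)/t^2=\O(1)$, and there are at most $\Lambda(u)/\ln2$ such calls. The whole sum is thus $\O(\frac1w\sum_uh(u)\Lambda(u))$. By \cref{lem:load}, its expectation in the modified process is $\O(\frac{h(U)}w\log n)$.
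\end{proof}

\begin{lemma}
\label{lem:cut}
Let $\Gamma$ be a set of edges of $G[U]$ with $d_\Gamma\le D/(64\log\log n)$. Then the output of $\Split(U)$ satisfies \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $h(u)$ be the total length of the edges of $\Gamma$ incident to $u$. Then $h(U)\le2d_\Gamma\le w/8$. Suppose that $e=(x,y)\in\Gamma$ is cut, so that \eqref{eq:order} holds at the step that separates $x$ from $y$. In its first case,
\[
\dist_{R_t}(v_t,x)\le r_t<\dist_{R_t}(v_t,y)\le\dist_{R_t}(v_t,x)+d_e,
\]
so $x$ is grazed. In its second case, $y$ is grazed by symmetry. Now apply \cref{lem:graze}.
\end{proof}

It remains to analyze the outer loop.

\begin{proof}[Proof of \cref{thm:main}]
\emph{Diameter property.}
Every vertex deleted in round $j$ lies in $S_j$, so the sets $V_j$ partition $V$. Each output cluster is contained in a cluster of some $\Split(S_j)$ and so has diameter at most $D$. The last line of \cref{alg:cover} makes the clusters strongly connected. It does not change which edges are cut, so we ignore it below.

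\emph{Subset cutting probability.}
Condition on the sequence $\rho=(\rho_1,\ldots,\rho_J)$. This fixes every $W_j$ and $z_j$, and leaves the radii $r_j$ independent. We prove \eqref{eq:main} for each value of $\rho$.

Call $e=(x,y)\in\Gamma$ \emph{open} in round $j$ if neither endpoint lies in $\bigcup_{i<j}S_i$. In that case $x,y\in W_j$. Let $F_j$ be the union, over all open edges, of the intervals
\[
\bigl[\dist_{W_j}(z_j,x),\ \dist_{W_j}(z_j,x)+d_e\bigr),
\]
where an infinite distance gives an empty interval. Then $|F_j|\le d_\Gamma\le D/4$. The interval of $e$ meets $(-\infty,r_j]$ only if $x\in S_j$, and then $e$ is never open again. So $\sum_j|F_j\cap(-\infty,r_j]|\le d_\Gamma$ in every run. \Cref{lem:avoid}, with rate $2\mu$ and width $D/2$, shows that $r_j\notin F_j$ for all $j$ with probability at least
\[
\exp\left(-2\mu\left(d_\Gamma+\frac{n\,d_\Gamma}{n^{c_0/2}-1}\right)\right)\ge\exp(-4\mu d_\Gamma).
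\]

Fix such radii. For $(x,y)\in\Gamma$, let $S_j$ be the first set containing an endpoint. If it contains $x$, then it also contains $y$, since $r_j\notin F_j$. So $y\in V_j$, and $x\in V_i$ for some $i\ge j$. If $i>j$, then $x$ precedes $y$ in the output. Hence $\Gamma$ is uncut provided that, for each $j$, the call $\Split(S_j)$ does not cut the set $\Gamma_j$ of edges of $\Gamma$ inside $V_j$. These calls are independent and $\sum_jd_{\Gamma_j}\le d_\Gamma$. Multiplying their bounds from \cref{lem:cut} with $\exp(-4\mu d_\Gamma)$ gives \eqref{eq:main}.

\emph{Independence property.}
Given $\rho$, the pairs $\omega_j=(S_j,\Split(S_j))$ are independent. Since $S_j\subseteq B^+_V(z_j,D)$, whether an edge is cut depends only on those $\omega_j$ for which $B^+_V(z_j,D)$ contains one of its endpoints. By hypothesis, $\Gamma$ and $\Gamma'$ depend on disjoint sets of indices. So for any event $A$ determined by the cut edges of $\Gamma'$,
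\[
\Pr(\Gamma\text{ is not cut and }A\mid\rho)=\Pr(\Gamma\text{ is not cut}\mid\rho)\cdot\Pr(A\mid\rho)\ge q\cdot\Pr(A\mid\rho),
\]
where $q$ is the right side of \eqref{eq:main}. Average over $\rho$ and divide by $\Pr(A)$.

\emph{Running time.}
By \cref{lem:time}, the time is $\O(\sum_j\tau(S_j)\log n)$ with high probability. It suffices to show that each vertex $u$ lies in $\O(\log n)$ sets $S_j$ with high probability. The cap $D/2$ on $\rho_j$ takes effect in some round with probability at most $n^{1-c_0/2}$, so we may analyze the process without it.

Then $\xi=r_j-\rho_j$ is independent of $\rho_j\sim\Exp(\mu)$. It is stochastically dominated by $\Exp(2\mu)$, so $\E[e^{\mu\xi}]\le2$. Condition on the earlier rounds, and suppose that $u\in W_j$ and $\delta=\dist_{W_j}(z_j,u)<\infty$. Then
\[
\Pr(u\in S_j)=\Pr(\rho_j\ge\delta-\xi)\le\E\bigl[e^{-\mu(\delta-\xi)}\bigr]\le2e^{-\mu\delta}=2\Pr(u\notin W_{j+1}).
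\]
So each time $u$ lies in $S_j$, it is deleted with conditional probability at least $1/2$. It therefore lies in more than $k$ sets with probability at most $2^{-k}$.
\end{proof}

\section{Separation for the Random-Pivot Algorithm}
\label{sec:sep}

This section proves the following precise form of \cref{thm:separated}. Deleting the marked vertices gives the partial clustering.

\begin{theorem}
\label{thm:sep}
Given $G$, $D$ and $d>0$, one can sample an ordered clustering and a set of marked vertices with the following properties.
\begin{description}[labelindent=.5cm]
\item[Clustering probability:] Each vertex is unmarked with probability at least $\exp(-\frac dD\cdot\O(\log n\log\log n))$.
\item[Subset cutting probability:] Every $\Gamma\subseteq E$ with $d_\Gamma\le D/(64\log\log n)$ satisfies \eqref{eq:main}.
\item[Separation property:] If $x$ and $y$ are unmarked and $x$ lies in a later cluster than $y$, then $\dist_G(x,y)>d$.
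\item[Diameter property:] The clustering has diameter $D$, and every cluster induces a strongly connected subgraph.
\item[Running time:] With high probability, the time is $\O((m+n\log\log n)\log^2n)$.
\end{description}
\end{theorem}

\subsection{Overview of the Modification}

Run $\Split(V)$, and refine each cluster into its strongly connected components in topological order. The diameter and cutting guarantees were proved in \cref{sec:main}.

If $d>w/8$, mark all vertices except a uniformly random one. Separation is then trivial, and each vertex is unmarked with probability $1/n\ge\exp(-\frac{8d}{w}\ln n)$. From now on let $d\le w/8$. Following \cite{HHWZ25}, we mark every vertex that some step grazes with margin $d$.

\subsection{Analysis of the Modification}

\paragraph{Clustering probability.}
Apply \cref{lem:graze} with margin $d$ at the vertex in question and margin $0$ elsewhere.

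\paragraph{Separation property.}
Let $P$ be a path of length at most $d$ from an unmarked vertex $x$ to an unmarked vertex $y$. Consider a step with $P\subseteq R_t$, such as the very first step. The triangle inequality gives the following.
\begin{itemize}[noitemsep]
\item If $x\in B_t^+$, then $\dist_{R_t}(v_t,x)<r_t-d$, so $P\subseteq B_t^+$.
\item If $y\notin B_t^+$, then $\dist_{R_t}(v_t,y)>r_t+d$, so $P\cap B_t^+=\emptyset$.
\item Symmetrically, $y\in B_t^-$ implies $P\subseteq B_t^-$, and $x\notin B_t^-$ implies $P\cap B_t^-=\emptyset$.
\end{itemize}
Hence \eqref{eq:order} fails, and $x$ is not put in a later part than $y$. If they are put in the same part, then so is all of $P$. In that case either the argument repeats at the next step acting on this part, or $P\subseteq C_t$ and the topological order does not place $x$ after $y$. So $x$ never ends in a later cluster than $y$.

\paragraph{Running time.}
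To find the marks, the searches must look beyond the balls. We prune them in the manner of \cite{Coh97,Li25,HHWZ25}. The next lemma and the bound on the number of calls in \cref{lem:time} complete the proof of \cref{thm:sep}. A union bound applies because there are at most $n$ nonempty calls.

\begin{lemma}
With high probability, a call on $U$ computes its balls and marks in $\O(\tau(U)\log n)$ time, apart from its recursive calls.
\end{lemma}

\begin{proof}
We treat out-balls, since in-balls are symmetric. For $u\in R_t$, define the \emph{excess} and the \emph{record}
\[
\ex_t(u)=\dist_{R_t}(v_t,u)-r_t,\qquad g_t(u)=\min\bigl(d,\ex_1(u),\ldots,\ex_{t-1}(u)\bigr).
\]
The record is positive because $u$ has not been removed. Step $t$ visits only the set $Z_t=\{u\in R_t:\ex_t(u)\le g_t(u)\}$. This suffices: $Z_t$ contains $B_t^+$ and all vertices whose record changes, and any other vertex with $\ex_t(u)\le d$ has $g_t(u)<d$ and is already marked.

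Every edge $e=(x,y)$ of $G[R_t]$ was present in all earlier steps, so $g_t(y)\le g_t(x)+d_e$. Hence shortest paths from $v_t$ to vertices of $Z_t$ stay in $Z_t$. Dijkstra's algorithm therefore finds $Z_t$, with exact distances, in $\O(\tau(Z_t))$ time if it ignores tentative distances above $r_t+g_t(u)$ at each vertex $u$.

It remains to show that each $u$ is visited $\O(\log n)$ times with high probability. We may generate $r_t$ as $a_t+(\xi_t\bmod w)$, with independent $\xi_t\sim\Exp(\lambda_t)$. For $u\in R_t$, let $\beta_t=\dist_{R_t}(v_t,u)-g_t(u)-a_t$, which is known before $\xi_t$ is drawn. Call step $t$ a \emph{trial} if $\xi_t\ge\beta_t$, and a \emph{success} if $\xi_t\ge\beta_t+1/\lambda_n$. Every visit to $u$ is a trial. By memorylessness, each trial is a success with conditional probability at least $e^{-\lambda_t/\lambda_n}\ge1/e$.

A success with $\xi_t<w$ removes $u$ or lowers its record by at least $1/\lambda_n$. This happens at most $d\lambda_n+1=\O(\log n)$ times. The events $\xi_t\ge w$ are independent, and their probabilities $(t+1)^{-4}$ sum to less than $1$. By a Chernoff bound, $\O(\log n)$ of them occur with high probability. So with high probability there are $\O(\log n)$ successes and, by another Chernoff bound, $\O(\log n)$ trials.
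\end{proof}

\end{document}
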